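\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{The sharp bound in the inversion problem for measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A10; Secondary 43A20, 43A30.}
\keywords{Norm-controlled inversion, measure algebras, Wiener algebra, Fourier--Stieltjes algebras.}

\begin{document}
\begin{abstract}
We prove that a measure $\mu$ on a locally compact Abelian group with $\|\mu\|\leq 1$ and $|\widehat{\mu}|\geq\delta>\frac12$ satisfies $\|\mu^{-1}\|\leq\frac{1}{2\delta-1}$. This determines the best majorant in the inversion problem of N.~Nikolski for every infinite group of this kind. We also obtain norm-controlled inversion for $\delta>\frac12$ in all Fourier--Stieltjes algebras.
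\end{abstract}
\maketitle

\section{Introduction}
We begin with the notation, which follows \cite{r}. For a locally compact Abelian group $G$ with dual group $\widehat{G}$, the symbol $M(G)$ stands for the convolution algebra of complex regular Borel measures on $G$ with the total variation norm. The Fourier--Stieltjes transform of $\mu\in M(G)$ is denoted by $\widehat{\mu}$, and the unit mass at $x$ by $\delta_x$. Every measure is the sum $\mu=\mu_d+\mu_c$ of a discrete and a continuous part, and $\|\mu\|=\|\mu_d\|+\|\mu_c\|$. The discrete measures form the algebra $\ell^1(G_d)$, where $G_d$ is $G$ with the discrete topology. The Gelfand space of this algebra is the Bohr compactification $b\widehat{G}$, which contains $\widehat{G}$ as a dense subgroup. For $0<\delta\leq 1$ we put
\begin{equation*}
c(\delta,G)=\sup\left\{\|\mu^{-1}\|:\ \mu\in M(G),\ \|\mu\|\leq 1,\ |\widehat{\mu}|\geq\delta\text{ on }\widehat{G}\right\},
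\end{equation*}
with the convention that $\|\mu^{-1}\|=\infty$ if $\mu$ is not invertible.

This paper concerns the following question, which goes back to N.~Nikolski \cite{nik}.
\begin{prob}\label{p1}
For which $\delta$ is $c(\delta,G)$ finite, and what is its value?
\end{prob}
Nikolski showed that for infinite $G$ one has $c(\delta,G)=\infty$ when $\delta\leq\frac12$, and that
\begin{equation*}
c(\delta,G)\geq\frac{1}{2\delta-1}\ \text{ for }\delta>\frac12,\qquad c(\delta,G)\leq\frac{1}{2\delta^2-1}\ \text{ for }\delta>\frac{1}{\sqrt2}.
\end{equation*}
P.~Ohrysko and M.~Wasilewski proved in \cite[Theorem 2.4]{ow} that for $\delta>\frac12$ all the measures in question are invertible, with no estimate of the inverse. They obtained an estimate for $\delta>\frac{\sqrt{33}-1}{8}$ when the two largest atoms differ by an element of infinite order. They also reached the bound $(2\delta-1)^{-1}$ for two classes: measures whose atoms form an independent set of elements of infinite order, and real measures on groups of exponent two.

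The strongest earlier result that we know of is due to Ohrysko \cite[Theorem B]{o}, who recently proved that $\sup_G c(\delta,G)<\infty$ for every $\delta>\frac12$. His proof rests on compactness and gives no value for the bound. The same paper contains the explicit estimate $(\delta+\sqrt{2\delta-1}-1)^{-1}$ for torsion-free discrete groups and $\delta>2-\sqrt2\simeq 0.586$. For $\delta$ close to $\frac12$ none of these works provides an explicit bound, even when $G=\mathbb{Z}$.

Our main result (Theorem \ref{main}) is that for every locally compact Abelian group $G$ and every $\mu\in M(G)$,
\begin{equation*}
\|\mu\|\leq 1\ \text{ and }\ |\widehat{\mu}|\geq\delta>\frac12\quad\Longrightarrow\quad\|\mu^{-1}\|\leq\frac{1}{2\delta-1}.
\end{equation*}
This matches Nikolski's lower bound. Hence $c(\delta,G)=(2\delta-1)^{-1}$ for every infinite $G$ and every $\delta\in(\frac12,1]$, which completes the solution of Problem \ref{p1} for infinite groups.

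The explicit estimates quoted above come from finding an atom of mass greater than $\frac12$, in $\mu$ or in an auxiliary measure, and summing a Neumann series. The measure $\mu$ need not have such an atom (see \cite{o} for an example on $\mathbb{Z}$), and we proceed differently. For discrete $\mu$ the assumption says that convolution by $\mu$ is bounded below by $\delta$ on $\ell^2$. We apply this to the truncations $w_t=w\mathbf{1}_{\{|w|\leq t\}}$ of $w=\mu^{-1}$ and return to $\ell^1$ through the identity
\begin{equation}\label{layer}
\|w\|_1=\int_0^\infty\|w_t\|_2^2\,\frac{dt}{t^2}.
\end{equation}
Truncating at a variable height and integrating is a device borrowed from the proof of the Marcinkiewicz interpolation theorem. The new ingredient is an inequality for finite sums of complex numbers (Lemmas \ref{weights} and \ref{polygon}) which carries out this passage with no loss in the constant. General measures are then reduced to discrete ones by the theorem of Glicksberg and Wik, as in \cite{ow}.

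Section \ref{sfs} deals with Fourier--Stieltjes algebras, where norm-controlled inversion on general groups was obtained in \cite{ow} for $\delta>\frac{1}{\sqrt2}$. We prove the bound $(2\delta-1)^{-1}$ for a class of groups which includes all connected solvable ones (Theorem \ref{fssharp}). For arbitrary locally compact groups we prove a uniform, but not explicit, bound for every $\delta>\frac12$ (Theorem \ref{fsall}).

\section{Measure algebras}
\subsection{Two elementary lemmas}
Given positive numbers $a_1,\ldots,a_n$ and a set $S\subset\{1,\ldots,n\}$, we write
\begin{equation*}
A_S=\sum_{k\in S}a_k,\qquad Q_S=\sum_{k\in S}a_k^2.
\end{equation*}
Real numbers $\lambda_0,\lambda_1,\ldots,\lambda_n$ will be called \emph{admissible} for $a_1,\ldots,a_n$ if
\begin{equation}\label{adm}
A_S^2+Q_S\leq\sum_{k\in S}\lambda_ka_k+\lambda_mA_S
\end{equation}
for every $S\subset\{1,\ldots,n\}$ and every $m\in\{0,1,\ldots,n\}\setminus S$. The first lemma constructs admissible numbers and the second one puts them to use.

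\begin{lem}\label{weights}
Let $a_1,\ldots,a_n>0$ satisfy $\sum_k a_k\leq 2$ and $\sum_k a_k^2=1$. Then there are admissible numbers $\lambda_0,\ldots,\lambda_n$ such that
\begin{equation*}
\lambda_0=\frac32\quad\text{and}\quad\sum_{k=1}^n\lambda_ka_k=\frac32\sum_{k=1}^na_k-1.
\end{equation*}
\end{lem}
\begin{proof}
Assume that $a_1$ is the largest of the numbers and put $a_0=0$. We will take $\lambda_k=\frac32-r_k$, where $r_k\geq0$, $r_0=0$ and $\sum_ka_kr_k=1$. For given $S$ and $m\notin S$ write $A=A_S$, $Q=Q_S$ and $x=a_m$. Then (\ref{adm}) becomes
\begin{equation}\label{goal}
\sum_{k\in S}a_kr_k+Ar_m+Q\leq A(3-A).
\end{equation}
Since $m\notin S$, we have
\begin{equation*}
A\leq 2-x,\qquad Q\leq\min(A^2,1-x^2),\qquad\sum_{k\in S}a_kr_k\leq 1-xr_m.
\end{equation*}
By the last inequality, (\ref{goal}) follows from
\begin{equation}\label{suff}
Q+(A-x)r_m\leq p(A),\quad\text{where }p(A)=3A-A^2-1.
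\end{equation}
Moreover, the identities $p(A)-A^2=(2A-1)(1-A)$ and $p(A)-1=(A-1)(2-A)$ show that
\begin{equation}\label{easy}
Q\leq p(A)\quad\text{whenever }A\geq\tfrac12.
\end{equation}

\emph{Case 1: $a_1\geq\frac34$.} Put $r_1=1/a_1\leq\frac43$ and $r_k=0$ for $k\neq1$.

If $1\in S$, then $r_m=0$ and $A\geq\frac34$, so (\ref{suff}) follows from (\ref{easy}). If $1\notin S$ and $m\neq1$, then the left side of (\ref{goal}) equals $Q$, and $Q\leq A\leq A(3-A)$.

It remains to treat $m=1$, where it is enough to show that $Q\leq A(\frac53-A)$. Here $A\leq\frac54$ and $Q\leq\frac7{16}$, so in particular $a_k<\frac23$ for $k\in S$. If $A\leq1$, then $Q\leq\frac23A\leq A(\frac53-A)$. If $1\leq A\leq\frac54$, then $A(\frac53-A)\geq\frac{25}{48}>\frac7{16}\geq Q$.

\emph{Case 2: $a_1<\frac34$.} Put $r_k=\alpha\max(2a_k-\frac12,0)$, with $\alpha$ chosen so that $\sum_ka_kr_k=1$. As $\sum_ka_k(2a_k-\frac12)\geq1$, this is possible and $0<\alpha\leq1$. In particular, $r_k\leq 1$ for all $k$.

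If $A\leq\frac58$, then $a_k\leq\frac58$ and $r_k\leq\frac34$ for $k\in S$. Thus the left side of (\ref{goal}) is at most $(\frac34+1+\frac58)A\leq A(3-A)$.

Let now $A>\frac58$. If $r_m=0$ or $A\leq x$, then (\ref{suff}) follows from (\ref{easy}). Otherwise $\frac14<x<\frac34$ and $A>x$, and it suffices to prove that $Q\leq F(A)$, where $F$ is the concave function
\begin{equation*}
F(s)=p(s)-(s-x)\left(2x-\tfrac12\right).
\end{equation*}
A direct calculation gives
\begin{equation}\label{ends}
F\left(\tfrac32-x\right)=F(2-x)=1-x^2+(2x-1)^2.
\end{equation}
Also, $(s-x)(2x-\frac12)\leq\frac12(s-\frac14)^2$ for all real $s$, and therefore
\begin{equation}\label{low}
F(s)-s^2\geq\tfrac52\left(s-\tfrac{11}{20}\right)\left(\tfrac34-s\right)\geq0\quad\text{for }\tfrac58\leq s\leq\tfrac34.
\end{equation}
If $A\leq\frac34$, then (\ref{low}) gives $F(A)\geq A^2\geq Q$. If $\frac32-x\leq A\leq2-x$, then (\ref{ends}) and concavity give $F(A)\geq1-x^2\geq Q$.

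Finally, let $\frac34\leq A\leq\frac32-x$. We claim that
\begin{equation*}
Q\leq\tfrac9{16}+\left(A-\tfrac34\right)^2.
\end{equation*}
Indeed, let $y=\max_{k\in S}a_k<\frac34$. If $y\geq\frac A2$, then $Q\leq y^2+(A-y)^2$, and this expression increases with $y$. If $y<\frac A2$, then $Q\leq\frac12A^2$, which is the minimum of the same expression. Now the function $F(s)-\frac9{16}-(s-\frac34)^2$ is concave. It is non-negative at $s=\frac34$ by (\ref{low}), and by (\ref{ends}) its value at $s=\frac32-x$ is $2(x-\frac58)^2+\frac3{32}>0$. Hence it is non-negative at $s=A$, and $Q\leq F(A)$.
\end{proof}

\begin{lem}\label{polygon}
Let $\lambda_0,\ldots,\lambda_n$ be admissible for $a_1,\ldots,a_n>0$. Then for all $z_1,\ldots,z_n\in\mathbb{C}$ we have
\begin{equation}\label{pol}
\int_0^\infty\Big|\sum_{k:\,|z_k|\leq t}a_kz_k\Big|^2\frac{dt}{t^2}\leq\sum_{k=1}^n(\lambda_k-a_k)a_k|z_k|+\lambda_0\Big|\sum_{k=1}^na_kz_k\Big|.
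\end{equation}
\end{lem}
\begin{proof}
There is nothing to prove if all $z_k$ vanish. Admissibility is preserved when indices from $\{1,\ldots,n\}$ are deleted or permuted, so we may assume that the numbers $t_k=|z_k|$ satisfy $0<t_1\leq\ldots\leq t_n$. Put
\begin{equation*}
b_k=a_kt_k\quad(1\leq k\leq n),\qquad b_0=\Big|\sum_{k=1}^na_kz_k\Big|,\qquad P=\sum_{k=0}^nb_k.
\end{equation*}
The numbers $b_0,\ldots,b_n$ are the side lengths of a closed polygon, so none of them exceeds $\frac P2$. In particular, there is a smallest $j\in\{1,\ldots,n\}$ with $b_1+\ldots+b_j\geq\frac P2$. Let
\begin{gather*}
L=\{1,\ldots,j-1\},\qquad U=\{0\}\cup\{j+1,\ldots,n\},\\
\ell=\sum_{k\in L}b_k,\qquad b=b_j,\qquad u=\sum_{k\in U}b_k,\qquad\lambda_*=\min_{k\in U}\lambda_k.
\end{gather*}
The three numbers $\ell,b,u$ have sum $P$ and each is at most $\frac P2$. Hence
\begin{equation}\label{tri}
|\ell-b|\leq u\leq\ell+b.
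\end{equation}

We first record what admissibility gives. For $S\subset\{1,\ldots,n\}$ define
\begin{equation*}
E(S)=\sum_{k,i\in S}a_ka_i\min(t_k,t_i)+\sum_{k\in S}(a_k-\lambda_k)b_k.
\end{equation*}
Applying (\ref{adm}) to the sets $\{k\in S:t_k>t\}$ and integrating with respect to $dt$ over $(0,\infty)$, we obtain $E(S)\leq\lambda_m\sum_{k\in S}b_k$ for every $m\notin S$. Write $E=E(L)$. The choices $S=L$, $S=\{j\}$ and $S=L\cup\{j\}$ yield, respectively,
\begin{gather}
E\leq\min(\lambda_j,\lambda_*)\,\ell,\label{e1}\\
2a_j-\lambda_j\leq\lambda_*,\label{e2}\\
E+2a_j\ell+(2a_j-\lambda_j)b\leq\lambda_*(\ell+b).\label{e3}
\end{gather}

Next we estimate the integral. Let $T(t)=\sum_{k:\,t_k\leq t}a_kz_k$. For $t<t_j$ we have $|T(t)|\leq\sum_{k\in L,\,t_k\leq t}b_k$, and so
\begin{equation*}
\int_0^{t_j}|T(t)|^2\frac{dt}{t^2}\leq\sum_{k,i\in L}b_kb_i\left(\frac1{\max(t_k,t_i)}-\frac1{t_j}\right)=\sum_{k,i\in L}a_ka_i\min(t_k,t_i)-\frac{\ell^2}{t_j}.
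\end{equation*}
For $t\geq t_j$ we view $T(t)$ as the full sum minus the terms with $t_k>t$. This gives
\begin{equation*}
|T(t)|+\sum_{k>j,\ t_k\leq t}b_k\leq u,\quad\text{and hence}\quad|T(t)|^2\leq u^2-\sum_{k>j,\ t_k\leq t}b_k^2.
\end{equation*}
Consequently,
\begin{equation*}
\int_{t_j}^\infty|T(t)|^2\frac{dt}{t^2}\leq\frac{u^2}{t_j}-\sum_{k>j}a_kb_k.
\end{equation*}
We add the two estimates and use $1/t_j=a_j/b$ and $\sum_{k\in U}\lambda_kb_k\geq\lambda_*u$. It follows that the left side of (\ref{pol}) minus the right side is at most $h(u)$, where
\begin{equation*}
h(v)=E+\frac{a_j}{b}(v^2-\ell^2)+(a_j-\lambda_j)b-\lambda_*v.
\end{equation*}

The function $h$ is convex, so it suffices to check that $h\leq0$ at the two ends of the range (\ref{tri}). The inequality $h(\ell+b)\leq0$ is exactly (\ref{e3}). At the other end,
\begin{equation*}
h(|\ell-b|)=E+2a_j(b-\ell)-\lambda_jb-\lambda_*|\ell-b|.
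\end{equation*}
If $\ell\geq b$, this is non-positive because (\ref{e1}) implies $E\leq\lambda_jb+\lambda_*(\ell-b)$. If $\ell<b$, it equals $(E-\lambda_j\ell)+(2a_j-\lambda_j-\lambda_*)(b-\ell)$, which is non-positive by (\ref{e1}) and (\ref{e2}).
\end{proof}

\subsection{The discrete case}
The two lemmas turn a lower bound on $\ell^2$ into a lower bound on $\ell^1$. Commutativity plays no role at this stage.

\begin{thm}\label{discrete}
Let $\Gamma$ be a discrete group, let $\delta>0$ and let $\mu\in\ell^1(\Gamma)$ satisfy $\|\mu\ast v\|_2\geq\delta\|v\|_2$ for every $v\in\ell^2(\Gamma)$. Then
\begin{equation*}
\|\mu\ast w\|_1\geq(2\delta-\|\mu\|_1)\|w\|_1\quad\text{for every }w\in\ell^1(\Gamma).
\end{equation*}
\end{thm}
\begin{proof}
If $\|\mu-\mu'\|_1\leq\varepsilon<\delta$, then $\mu'$ satisfies the assumption with $\delta-\varepsilon$ in place of $\delta$. Both sides of the conclusion are continuous in $\mu$, $w$ and $\delta$, so we may assume that $\mu$ and $w$ are finitely supported. After rescaling $w$, and multiplying $\mu$ and $\delta$ by a common positive factor, we may also assume that
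\begin{equation*}
\|w\|_1=1\quad\text{and}\quad\|\mu\|_1+\|\mu\ast w\|_1=2.
\end{equation*}
We have to show that $\delta\leq1$.

Taking a point mass for $v$ we get $\delta^2\leq q:=\|\mu\|_2^2$, so only the case $q>1$ needs a proof. For every $g\in\Gamma$ the triangle inequality gives $\|\mu\ast w\|_1\geq2|\mu(g)|-\|\mu\|_1$, that is, $|\mu(g)|\leq1$. Hence $q\leq\|\mu\|_1\leq2$, and there is $\theta\in(0,\frac12]$ with $\theta^2+(1-\theta)^2=1/q$. Cutting every atom of $\mu$ into two pieces in the proportion $\theta:(1-\theta)$, we write
\begin{equation*}
\mu=\sum_{k=1}^na_k\omega_k\delta_{g_k},\qquad a_k>0,\quad|\omega_k|=1,\quad\sum_{k=1}^na_k=\|\mu\|_1\leq2,\quad\sum_{k=1}^na_k^2=1,
\end{equation*}
where each point of the support occurs twice among the $g_k$. Let $\lambda_0,\ldots,\lambda_n$ be given by Lemma \ref{weights}.

Put $w_t=w\mathbf{1}_{\{|w|\leq t\}}$. Identity (\ref{layer}) holds because $\int_s^\infty s^2t^{-2}\,dt=s$ for $s>0$. For a fixed $x\in\Gamma$ we apply Lemma \ref{polygon} with $z_k=\omega_kw(g_k^{-1}x)$ and obtain
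\begin{equation*}
\int_0^\infty|(\mu\ast w_t)(x)|^2\frac{dt}{t^2}\leq\sum_{k=1}^n(\lambda_k-a_k)a_k|w(g_k^{-1}x)|+\frac32|(\mu\ast w)(x)|.
\end{equation*}
We sum over $x$, noting that $\sum_x|w(g_k^{-1}x)|=1$ for every $k$. Together with (\ref{layer}) and the assumption on $\mu$, this gives
\begin{align*}
\delta^2=\delta^2\int_0^\infty\|w_t\|_2^2\frac{dt}{t^2}&\leq\int_0^\infty\|\mu\ast w_t\|_2^2\frac{dt}{t^2}\\
&\leq\sum_{k=1}^n\lambda_ka_k-\sum_{k=1}^na_k^2+\frac32\|\mu\ast w\|_1\\
&=\frac32\left(\|\mu\|_1+\|\mu\ast w\|_1\right)-2=1.\qedhere
\end{align*}
\end{proof}

\subsection{The general case}
The lower bound for $|\widehat{\mu}|$ passes to the discrete part thanks to the following result of I.~Glicksberg and I.~Wik \cite{gw} (see also \cite[Theorems 2.2 and 3.1]{ow}).

\begin{thm}\label{gwik}
For every $\mu\in M(G)$ the range of $\widehat{\mu_d}$ on $\widehat{G}$ is contained in the closure of the range of $\widehat{\mu}$.
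\end{thm}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a locally compact Abelian group and let $\mu\in M(G)$ satisfy $\inf_{\gamma\in\widehat{G}}|\widehat{\mu}(\gamma)|\geq\delta>\frac12\|\mu\|$. Then $\mu$ is invertible and
\begin{equation*}
\|\mu^{-1}\|\leq\frac{1}{2\delta-\|\mu\|}.
\end{equation*}
In particular, $\|\mu^{-1}\|\leq\frac1{2\delta-1}$ whenever $\|\mu\|\leq1$ and $|\widehat{\mu}|\geq\delta>\frac12$.
\end{thm}
\begin{proof}
By Theorem \ref{gwik} we have $|\widehat{\mu_d}|\geq\delta$ on $\widehat{G}$, and by density on all of $b\widehat{G}$. Since $b\widehat{G}$ is the Gelfand space of $\ell^1(G_d)$, the measure $\mu_d$ has an inverse in $\ell^1(G_d)$. Since $b\widehat{G}$ is also the dual group of $G_d$, Plancherel's theorem gives $\|\mu_d\ast v\|_2\geq\delta\|v\|_2$ for $v\in\ell^2(G_d)$. Theorem \ref{discrete} with $w=\mu_d^{-1}$ now shows that
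\begin{equation*}
\|\mu_d^{-1}\|\leq\frac1\beta,\quad\text{where }\beta=2\delta-\|\mu_d\|>\|\mu_c\|.
\end{equation*}
Therefore the series $\sum_{k\geq0}(-1)^k\mu_d^{-k-1}\ast\mu_c^{k}$ of convolution powers converges absolutely. Its sum is the inverse of $\mu$ and has norm at most $(\beta-\|\mu_c\|)^{-1}=(2\delta-\|\mu\|)^{-1}$.
\end{proof}

The choice $G=\mathbb{Z}$ gives a quantitative form of Wiener's $1/f$ theorem.

\begin{cor}
If $f(t)=\sum_{n\in\mathbb{Z}}c_ne^{int}$ with $\sum_n|c_n|\leq1$ and $|f|\geq\delta>\frac12$, then the moduli of the Fourier coefficients of $1/f$ have sum at most $\frac1{2\delta-1}$.
\end{cor}

\subsection{Optimality}
The lower bound in the next statement is due to Nikolski \cite{nik}. We include a short proof to keep the paper self-contained.

\begin{thm}\label{exact}
If $G$ is an infinite locally compact Abelian group and $\frac12<\delta\leq1$, then $c(\delta,G)=\frac1{2\delta-1}$.
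\end{thm}
\begin{proof}
The upper bound is Theorem \ref{main}. For the lower bound we need a sequence $(x_i)$ in $G$ such that the value of a finite sum $\sum_i\epsilon_ix_i$ with $\epsilon_i\in\{-1,0,1\}$ determines the number of non-zero $\epsilon_i$. If the set $\{2x:x\in G\}$ is infinite, we choose $x_n$ inductively so that neither $x_n$ nor $2x_n$ lies in the finite set $\{\sum_{i<n}k_ix_i:k_i\in\mathbb{Z},\,|k_i|\leq2\}$. Otherwise $\{x:2x=0\}$ is an infinite vector space over $\mathbb{Z}_2$, and we take a linearly independent sequence in it.

Let $D_l$ be the set of sums as above with exactly $l$ non-zero $\epsilon_i$. These sets are pairwise disjoint. Put
\begin{equation*}
\tau_n=\frac1{2n}\sum_{i=1}^n(\delta_{x_i}+\delta_{-x_i}),\qquad\mu_n=\delta\cdot\delta_0+(1-\delta)\tau_n\ast\tau_n.
\end{equation*}
Then $\|\mu_n\|=1$, and $\widehat{\mu_n}\geq\delta$ because $\widehat{\tau_n}$ is real. Moreover,
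\begin{equation*}
\mu_n^{-1}=\sum_{l=0}^\infty(-1)^l\frac{(1-\delta)^l}{\delta^{l+1}}\tau_n^{2l}.
\end{equation*}
For fixed $l$ we have $\tau_n^{2l}(D_{2l})\to1$, since $2l$ indices drawn at random from $\{1,\ldots,n\}$ are distinct with probability tending to one. By dominated convergence, replacing each $\tau_n^{2l}$ by its restriction to $D_{2l}$ changes the sum by $o(1)$ in norm. The restrictions are mutually singular, so
\begin{equation*}
\lim_{n\to\infty}\|\mu_n^{-1}\|=\sum_{l=0}^\infty\frac{(1-\delta)^l}{\delta^{l+1}}=\frac1{2\delta-1}.\qedhere
\end{equation*}
\end{proof}

\section{Fourier--Stieltjes algebras}\label{sfs}
In this section $G$ is an arbitrary locally compact group, $bG$ is its Bohr compactification and $B(G)$ is its Fourier--Stieltjes algebra. For Abelian $G$ we have $B(G)\cong M(\widehat{G})$, and for a compact group $K$ the algebra $B(K)$ coincides with the Fourier algebra $A(K)$. We use the following standard facts (see \cite{ey}, \cite{kl} and \cite[Section 3]{ow}).
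\begin{enumerate}
\item[(a)] Every $f\in B(G)$ splits uniquely as $f=f_{ap}+f_c$, where both terms belong to $B(G)$, $f_{ap}$ is almost periodic and $|f_c|$ has mean zero. One has $\|f\|=\|f_{ap}\|+\|f_c\|$. The map $G\to bG$ identifies $A(bG)$ isometrically with the algebra of almost periodic elements of $B(G)$.
\item[(b)] For compact $K$, the algebra $A(K)$ is regular and its Gelfand space is $K$. Its elements are the sums $g=\sum_j\operatorname{tr}(X_j\pi_j(\cdot))$, where the $\pi_j$ are pairwise inequivalent irreducible unitary representations, of dimensions $d_j$, and
\begin{equation*}
\|g\|=\sum_j\|X_j\|_{S_1}<\infty,\qquad\|g\|_{L^2(K)}^2=\sum_j\frac{\|X_j\|_{S_2}^2}{d_j}.
\end{equation*}
Here $S_1$ and $S_2$ denote the trace norm and the Hilbert--Schmidt norm.
\item[(c)] Composition with a continuous homomorphism $K\to H$ of compact groups is a contraction from $A(H)$ to $A(K)$.
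\end{enumerate}
The role of Theorem \ref{gwik} is taken over by a result of Ohrysko and Wasilewski.

\begin{thm}[{\cite[Theorem 3.1]{ow}}]\label{range}
For every $f\in B(G)$ the range of $f_{ap}$ is contained in the closure of the range of $f$.
\end{thm}

\subsection{Groups with Abelian Bohr compactification}
The group $bG$ is Abelian exactly when all finite-dimensional irreducible unitary representations of $G$ are one-dimensional. This is the case for connected solvable groups and for $GL_n(\mathbb{R})$. It is also the case for minimally almost periodic groups, for which the next theorem is \cite[Proposition 3.8]{ow}.

\begin{thm}\label{fssharp}
Suppose that $bG$ is Abelian. If $f\in B(G)$ satisfies $\|f\|\leq1$ and $|f|\geq\delta>\frac12$, then $\|1/f\|\leq\frac1{2\delta-1}$.
\end{thm}
\begin{proof}
By (a) and Theorem \ref{range}, $f_{ap}$ is an element of $A(bG)\cong\ell^1(\widehat{bG})$ with $|f_{ap}|\geq\delta$ on $bG$. Theorem \ref{main} gives $\|1/f_{ap}\|\leq1/\beta$ with $\beta=2\delta-\|f_{ap}\|$. Since $\beta-\|f_c\|\geq2\delta-1$, the series $\sum_{k\geq0}(-f_c)^kf_{ap}^{-k-1}$ converges to $1/f$ and has norm at most $(2\delta-1)^{-1}$.
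\end{proof}

\subsection{Arbitrary groups}
For general groups we do not obtain an explicit constant, but we do obtain the full range of $\delta$. The plan of the proof is that of Ohrysko \cite{o} in the Abelian case: extract a limiting core of mass at least $\delta$, control its negative powers, and absorb the remainder. Here the core is built from matrix coefficients instead of characters.

\begin{thm}\label{fsall}
For every $\delta>\frac12$ there is $C(\delta)<\infty$ such that for every locally compact group $G$ and every $f\in B(G)$ with $\|f\|\leq1$ and $|f|\geq\delta$ we have $\|1/f\|\leq C(\delta)$.
\end{thm}
\begin{proof}
Suppose that $f_n\in B(G_n)$ satisfy the assumptions and $\|1/f_n\|\to\infty$. Let $K_n=bG_n$ and let $g_n\in A(K_n)$ be the almost periodic part of $f_n$. By Theorem \ref{range}, $|g_n|\geq\delta$ on $K_n$. Using (b), write
\begin{equation*}
g_n=\sum_{j\geq1}g_{n,j},\qquad g_{n,j}=\operatorname{tr}(X_{n,j}\pi_{n,j}(\cdot)),
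\end{equation*}
with the $L^2(K_n)$-norms $\|g_{n,j}\|_2$ non-increasing in $j$ (a finite sum is padded with zeros). These norms have sum at most one, so
\begin{equation}\label{tail}
\Big\|\sum_{j>N}g_{n,j}\Big\|_2^2\leq\frac1N\quad\text{for all }n\text{ and }N.
\end{equation}

After passing to a subsequence, $\lim_n\|g_{n,j}\|_2$ exists for every $j$. Let $J$ be the set of those $j$ for which the limit is positive. It is non-empty by (\ref{tail}) and the bound $|g_n|\geq\delta$. By (b) we have $\|g_{n,j}\|_2^2\leq1/\dim\pi_{n,j}$, so for each $j\in J$ the dimensions stay bounded. A diagonal argument lets us assume that for each $j\in J$ we have $\dim\pi_{n,j}=d_j$ for all $n\geq n_j$, and that the matrices $X_{n,j}$ converge to some $X_j$. Put
\begin{equation*}
s=\sum_{j\in J}\|X_j\|_{S_1}\leq1,\qquad H=\prod_{j\in J}U(d_j),\qquad\Phi(u)=\sum_{j\in J}\operatorname{tr}(X_ju_j)\quad(u\in H).
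\end{equation*}
Then $\Phi\in A(H)$ and $|\Phi|\leq s$. Let $\rho_n:K_n\to H$ be the homomorphism whose $j$-th coordinate is $\pi_{n,j}$ if $n\geq n_j$ and is trivial otherwise, and let $\Phi_n=\Phi\circ\rho_n$. For every finite $J'\subset J$ we have, by (a), (b) and (c),
\begin{gather*}
\limsup_n\Big\|\Phi_n-\sum_{j\in J'}g_{n,j}\Big\|\leq\sum_{j\in J\setminus J'}\|X_j\|_{S_1},\\
\limsup_n\Big\|f_n-\sum_{j\in J'}g_{n,j}\Big\|\leq1-\sum_{j\in J'}\|X_j\|_{S_1}.
\end{gather*}
Take $J'=J\cap\{1,\ldots,N\}$ and let $N\to\infty$. Using also (\ref{tail}) and the definition of $J$, we obtain
\begin{equation}\label{core}
\limsup_n\|f_n-\Phi_n\|\leq1-s\quad\text{and}\quad\lim_n\|g_n-\Phi_n\|_2=0.
\end{equation}

Fix $\varepsilon>0$ with $4\varepsilon<2\delta-1$ and let $Z=\{u\in H:|\Phi(u)|\geq\delta-\varepsilon\}$. We claim that $\rho_n(K_n)\subset Z$ for all large $n$. Choose an open neighbourhood $W$ of the identity in $H$ such that $|\Phi(uv)-\Phi(u)|\leq\frac\varepsilon2$ for all $u\in H$ and $v\in V:=W^{-1}W$. Let $R$ left translates of $W$ cover $H$. The preimage of each of them is contained in a left translate of $\rho_n^{-1}(V)$, so $\rho_n^{-1}(V)$ has Haar measure at least $1/R$. If $\rho_n(x)\notin Z$, then $|g_n-\Phi_n|\geq\frac\varepsilon2$ on $x\rho_n^{-1}(V)$, and hence $\|g_n-\Phi_n\|_2^2\geq\varepsilon^2/(4R)$. By (\ref{core}) this happens for finitely many $n$ only, which proves the claim. In particular, $Z$ is non-empty and $s\geq\delta-\varepsilon$.

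Let $A(Z)$ be the quotient of $A(H)$ by the ideal of functions vanishing on $Z$. By regularity its Gelfand space is $Z$. Thus $\Phi$ is invertible in $A(Z)$, and the spectral radius formula provides a constant $C$ such that $\|\Phi^{-k}\|_{A(Z)}\leq C(\delta-2\varepsilon)^{-k}$ for all $k\geq1$. By the claim and (c), for large $n$ composition with $\rho_n$ is a contractive unital homomorphism from $A(Z)$ to $B(G_n)$. For large $n$ we therefore have
\begin{equation*}
\|\Phi_n^{-k}\|\leq C(\delta-2\varepsilon)^{-k}\quad(k\geq1),\qquad\|f_n-\Phi_n\|\leq1-\delta+2\varepsilon<\delta-2\varepsilon,
\end{equation*}
where the second estimate comes from (\ref{core}). Summing the series $\sum_{k\geq0}(\Phi_n-f_n)^k\Phi_n^{-k-1}$ we get $\|1/f_n\|\leq C/(2\delta-1-4\varepsilon)$, a contradiction.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item With the convention $1/\infty=0$, Theorem \ref{main} is a single inequality valid for all $\mu\in M(G)$:
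\begin{equation*}
\|\mu\|+\frac1{\|\mu^{-1}\|}\geq2\inf_{\gamma\in\widehat{G}}|\widehat{\mu}(\gamma)|.
\end{equation*}
\item For finite cyclic groups, Theorem \ref{main} answers the question on circulant matrices raised in \cite[Section 4]{ow}. Suppose that the moduli of the entries in a row of a circulant matrix have sum at most $1$, and that all its eigenvalues have modulus at least $\delta>\frac12$. Then the corresponding sum for the inverse matrix is at most $(2\delta-1)^{-1}$, whatever the size of the matrix.
\item We do not know whether one can take $C(\delta)=(2\delta-1)^{-1}$ in Theorem \ref{fsall}. The proof of Theorem \ref{fssharp} shows that it would be enough to prove this for compact groups.
\end{enumerate}

\end{document}
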